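\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
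\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SInd}{\mathrm{SInd}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{A method of little groups for arbitrary supernormal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg gives in \cite{M11a} a method of little groups for the supercharacters of an algebra group $U_\fh\ltimes U_\fa$, where $\fa$ is an ideal with $\fa^2=0$. We remove both the splitting hypothesis and the condition $\fa^2=0$. For any supernormal subgroup $N$ of an algebra group $G$ and any supercharacter $\tau$ of $N$, we construct an inertia subgroup $S_\tau$. Superinduction then matches the supercharacters of $G$ over $\tau$ with equivalence classes of supercharacters of $S_\tau$ over $\tau$. We also give versions of this correspondence using projective supercharacters and using ordinary induction. Finally, we ask whether individual supercharacters can replace the equivalence classes. This is impossible if the little group must come from a subquotient of the algebra of $G/N$, even when a cocycle is allowed. It is always possible with an explicit algebra group of order at most $q|G/N|^9$.
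\end{abstract}

\section{Introduction}

No classification is available for the irreducible characters of the unitriangular groups $U_n(q)$, but Andr\'e \cite{An95} and Yan \cite{Ya01} found a coarser family of characters which can be described completely. Diaconis and Isaacs \cite{DI08} named these \emph{supercharacters} and defined them for every \emph{algebra group} $U_\fn=1+\fn$, where $\fn$ is a nilpotent $\FF_q$-algebra. It is natural to ask how much of Clifford theory holds for them.

Marberg took up this question in \cite{M11a}. He calls a subgroup \emph{supernormal} if it is a union of superclasses, and he proves an analogue of Clifford's restriction theorem for such subgroups. In the other direction, \cite[Theorem 6.1]{M11a} builds the supercharacters of $U_\fn$ from those of a supernormal subgroup $U_\fa$, in the manner of Mackey's method of little groups. That theorem has two hypotheses: $\fa$ must have a complementary subalgebra, and $\fa^2$ must vanish. As Marberg points out, its conclusion also differs from the classical one, since it involves equivalence classes of supercharacters of the little group.

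The closest later work is by Andrews \cite{A16}, who uses little groups to construct supercharacter theories of semidirect products with an abelian normal subgroup, and recovers the theory of $U_n(q)$ in this way. For irreducible characters, Evseev \cite[Section 4]{E11} applies Clifford theory to split extensions with $\fn\fa=0$. We know of no earlier version of Marberg's theorem without one of its two hypotheses. The purpose of this paper is to remove both, and then to decide whether the equivalence classes are necessary.

Section \ref{prelim} collects the background we need. Section \ref{clifford} contains our main result, Theorem \ref{main}. Given any supernormal subgroup $N=U_\fa$ of $G=U_\fn$ and any supercharacter $\tau$ of $N$, indexed by $\alpha\in\fa^*$, we define
\[ S_\tau=1+\fa+\{X\in\fn:\alpha(X\fa)=\alpha(\fa X)=0\}.\]
We show that the supercharacters of $G$ over $\tau$ correspond to equivalence classes of supercharacters of $S_\tau$ over $\tau$, that Marberg's superinduction formula extends to this setting, and that degrees and norms can be read from the correspondence. When $\fa^2\neq0$, the group $S_\tau$ can be smaller than the intersection of the left and right stabilizers of $\tau$, and the verbatim extension of Marberg's theorem is false.

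Section \ref{projective} restates the correspondence in terms of a central extension of $S_\tau/N$. In this form it applies to a wider class of supercharacter theories, which is closed under passage to the little group. Section \ref{induction} gives a one-sided version in which ordinary induction replaces superinduction. This version also matches irreducible constituents, and it contains a theorem of Andr\'e and Nicol\'as \cite{AN08} as the case $N=G$.

Section \ref{single} treats the equivalence classes. Classically, the irreducible characters over $\tau$ correspond to the individual projective characters of a subgroup of $G/N$. Theorem \ref{no} shows that the analogous statement for supercharacters fails, even as an equality of cardinalities and even under Marberg's hypotheses. Theorem \ref{yes} shows that it becomes true with a larger group: the supercharacters of $G$ over $\tau$ always correspond, with proportional degrees and norms, to the individual supercharacters over a central character of an algebra group of order at most $q|G/N|^9$.

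\section{Preliminaries}\label{prelim}

Here we fix notation, which mostly follows \cite{M11a}, and record the facts about supercharacters used below.

\subsection{Algebra Groups and Their Supercharacters}

All algebras are associative and finite dimensional over $\FF_q$. Let $\fn$ be a nilpotent algebra and let $G=U_\fn=1+\fn$. We write $\fn^+=\FF_q\oplus\fn$ for $\fn$ with an identity adjoined, $V^\perp\subset\fn^*$ for the annihilator of a subspace $V$, and $\downarrow$ for restriction.

For $g,h\in G$ and $\lambda\in\fn^*$, put $(g\lambda h)(X)=\lambda(g^{-1}Xh^{-1})$. Then $G\times G$ acts on $\fn$ and $\fn^*$ by $(g,h)\cdot X=gXh^{-1}$ and $(g,h)\cdot\lambda=g\lambda h^{-1}$. Fix a nontrivial homomorphism $\theta:\FF_q^+\to\CC^\times$ and let $\theta_\lambda(1+X)=\theta(\lambda(X))$. The $\theta_\lambda$ form an orthonormal basis for the functions on $G$. The \emph{superclasses} of $G$ are the sets $1+GXG$, and the \emph{supercharacters} are the functions
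\[ \chi^\lambda_\fn=\frac{|G\lambda|}{|G\lambda G|}\sum_{\mu\in G\lambda G}\theta_\mu .\]
If $\chi=\chi_\fn^\lambda$ and $m_\chi=\chi(1)/\langle\chi,\chi\rangle$, then
\begin{equation}\label{normalized}
m_\chi\chi=\sum_{\mu\in G\lambda G}\theta_\mu\qquad\text{and}\qquad |G\lambda G|=\frac{\chi(1)^2}{\langle\chi,\chi\rangle}.
\end{equation}
Let $B_\lambda$ be the bilinear form $(X,Y)\mapsto\lambda(XY)$. By the \emph{radical} of a form we mean the intersection of its left and right kernels. We use the following results from \cite[Sections 4 and 5]{DI08}.
\begin{enumerate}
\item[(S1)] Supercharacters are characters, and each irreducible character of $G$ is a constituent of exactly one of them.
\item[(S2)] If $\fk$ is the left kernel of $B_\lambda$, then $\lambda G=\lambda+\fk^\perp$, and $\chi_\fn^\lambda$ is induced from the linear character $\theta_\lambda\downarrow U_\fk$. In particular $\chi_\fn^\lambda(1)=q^{\mathrm{rank}\,B_\lambda}$.
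\item[(S3)] The size of $G\lambda G$ is the index in $\fn$ of the radical of $B_\lambda$.
\end{enumerate}

Call a group $\Gamma$ acting linearly on $\fn$ \emph{admissible} if each map $X\mapsto gXh$ is induced by an element of $\Gamma$. The functions $\sum_{\mu\in\Gamma\lambda}\theta_\mu$ are then characters with disjoint sets of constituents, and they are constant on the sets $1+\Gamma X$. Since $\Gamma$ has equally many orbits on $\fn$ and $\fn^*$ \cite[Lemma 4.1]{DI08}, they form a supercharacter theory. We call them \emph{$\Gamma$-supercharacters}. Without a prefix, the word always refers to the $\chi_\fn^\lambda$.

\subsection{Supernormal Subgroups}

By \cite[Propositions 3.1 and 3.2]{M11a}, the supernormal subgroups of $G$ are the groups $1+\fa$ in which $\fa$ is a two-sided ideal of $\fn$, regarded as an algebra over the prime field. Passing to the prime field changes neither the superclasses nor the supercharacters, because the maps $\theta\circ\lambda$ are simply the additive characters of $\fn$. We therefore lose no generality in taking $N=U_\fa$ for an $\FF_q$-ideal $\fa$, and we do so from now on.

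The group $G\times G$ acts on $\fa^*$ and normalizes $N\times N$, so it permutes the supercharacters of $N$. Write $\cO_\tau$ for the orbit of a supercharacter $\tau$ and $T_\tau$ for its stabilizer. A character $\chi$ of $G$ lies \emph{over} $\tau$ if $\langle\chi\downarrow N,\tau\rangle\neq0$. By (\ref{normalized}),
\begin{equation}\label{over}
\chi_\fn^\lambda\text{ lies over }\chi_\fa^\alpha\quad\text{if and only if}\quad\lambda\downarrow\fa\in G\alpha G.
\end{equation}
Thus the supercharacters of $N$ under a given supercharacter of $G$ form one orbit $\cO_\tau$; compare \cite[Theorem 5.1]{M11a}.

\subsection{Induction and Superinduction}

Let $\fk\subset\fn$ be a subalgebra, let $f$ be a function on $K=U_\fk$, and let $\dot f$ be its extension by zero to $G$. Induction and superinduction are defined by
\[ \Ind_K^G(f)(1+X)=\frac1{|K|}\sum_{g\in G}\dot f(1+gXg^{-1}),\qquad
\SInd_K^G(f)(1+X)=\frac1{|K||G|}\sum_{g,h\in G}\dot f(1+gXh).\]
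The second formula in the next lemma is a form of \cite[Lemma 2.1]{M11a}.

\begin{lemma}\label{fourier}
Let $\Omega\subset\fk^*$, let $\widetilde\Omega$ be its preimage in $\fn^*$, and let $f=\sum_{\nu\in\Omega}\theta_\nu$. Then
\[ \Ind_K^G(f)=\frac1{|G|}\sum_{g\in G}\sum_{\lambda\in\widetilde\Omega}\theta_{g\lambda g^{-1}}
\qquad\text{and}\qquad
\SInd_K^G(f)=\sum_{\lambda\in\widetilde\Omega}\frac{\chi_\fn^\lambda}{\chi_\fn^\lambda(1)}.\]
\end{lemma}

\begin{proof}
Orthogonality of additive characters gives $\dot f=[G:K]^{-1}\sum_{\lambda\in\widetilde\Omega}\theta_\lambda$. Substitute this into the definitions, and note that $\chi_\fn^\lambda/\chi_\fn^\lambda(1)$ is the average of $\theta_{g\lambda h}$ over $g,h\in G$.
\end{proof}

\section{A Clifford Correspondence for Supercharacters}\label{clifford}

For irreducible characters, the Clifford correspondence states that induction from the inertia group of $\tau$ is a bijection between the characters over $\tau$ of that group and those of the whole group \cite[Theorem 6.11]{I76}. It requires no hypothesis on the normal subgroup. In this section we prove a supercharacter analogue of the same generality.

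\begin{notation}
Fix $\alpha\in\fa^*$ and let $\tau=\chi_\fa^\alpha$. Define
\[ \fl=\{X\in\fn:\alpha(X\fa)=0\},\qquad \fr=\{X\in\fn:\alpha(\fa X)=0\},\qquad \fc=\fl\cap\fr,\qquad \fs=\fa+\fc,\]
\[ \ft=\{(x,y)\in\fn\times\fn:\alpha(xA)=\alpha(Ay)\text{ for all }A\in\fa\}.\]
Put $L=1+\fl$, $R=1+\fr$, $C=1+\fc$ and $S_\tau=1+\fs$. Let $T_\alpha$ be the stabilizer of $\alpha$ in $G\times G$.
\end{notation}

We need two lemmas. The first describes how these objects fit together.

\begin{lemma}\label{structure}
The following hold.
\begin{enumerate}
\item[(1)] $\fl$ is a right ideal and $\fr$ is a left ideal of $\fn$. Hence $\fl\fr\subset\fc$, and $\fc$ and $\fs$ are subalgebras.
\item[(2)] $\ft$ is a subalgebra of $\fn\times\fn$ and $T_\alpha=1+\ft$. If $(x,y)\in\ft$, then $x\fl\subset\fl$, $\fr y\subset\fr$ and $x\fc+\fc y\subset\fc$.
\item[(3)] $\fs$ depends only on $\tau$ and is stable under $T_\tau$. Moreover $S_\tau=NC$ and $S_\tau\times S_\tau\subset T_\tau$.
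\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\fa$ is an ideal. A pair $(g,h)$ fixes $\alpha$ exactly when $\alpha(gA)=\alpha(Ah)$ for all $A\in\fa$, so $T_\alpha=1+\ft$. As this is a group, the subspace $\ft$ is a subalgebra. If $(x,y)\in\ft$, $l\in\fl$ and $A\in\fa$, then $\alpha(xlA)=\alpha(lAy)=0$. Thus $x\fl\subset\fl$, and symmetrically $\fr y\subset\fr$. The last claim in (2) now follows from (1).

Replacing $\alpha$ by $g\alpha h$ replaces $\fl$ by $g\fl=g\fl h$ and $\fr$ by $\fr h=g\fr h$. It therefore replaces $\fs$ by $g\fs h$. If $g,h\in N$, then $gXh\equiv X$ modulo $\fa$, so $g\fs h=\fs$. Hence $\fs$ depends only on $\tau$ and is stable under $T_\tau=(N\times N)T_\alpha$. The identity $1+A+X=(1+A(1+X)^{-1})(1+X)$ shows that $NU_\fk=1+\fa+\fk$ for every subalgebra $\fk$, so $S_\tau=NC$. Finally, $\fc\times\fc\subset\ft$, which gives $S_\tau\times S_\tau\subset T_\tau$.
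\end{proof}

The second lemma shows that a supercharacter over $\tau$ is determined by the values of its functional on $\fs$. When $\fa^2=0$ the orbit $N\lambda N$ is an affine space, and this is what \cite{M11a} exploits. In general it need not be affine, but the part of it lying above a single point of $\fa^*$ always is.

\begin{lemma}\label{key}
If $\lambda\in\fn^*$ extends $\alpha$, then the orbit of $\lambda$ under $T_\alpha\cap(N\times N)$ is $\lambda+\fs^\perp$.
\end{lemma}

\begin{proof}
Define a linear map $\Phi:\fa\times\fa\to\fn^*$ by $\Phi(x,y)(X)=\alpha(Xy-xX)$. The common kernel of the functionals $\Phi(x,y)$ is $\fc$, so the image of $\Phi$ is $\fc^\perp$. Also $(x,y)\in\ft$ if and only if $\Phi(x,y)\in\fa^\perp$. Therefore
\[ \Phi\bigl(\ft\cap(\fa\times\fa)\bigr)=\fc^\perp\cap\fa^\perp=\fs^\perp .\]
Now let $(x,y)\in\ft\cap(\fa\times\fa)$ and $\mu=(1+x,1+y)\cdot\lambda$. Then $\mu(X+xX)=\lambda(X+Xy)$ for all $X\in\fn$. Both $\mu$ and $\lambda$ agree with $\alpha$ on $\fa$, which contains $xX$ and $Xy$. Hence $\mu=\lambda+\Phi(x,y)$.
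\end{proof}

Since $T_\tau$ acts on $\fs$ and contains $S_\tau\times S_\tau$, we can define an equivalence relation on the supercharacters of $S_\tau$ as in \cite{M11a}, by
\[ \chi_\fs^\mu\sim_\tau\chi_\fs^\nu\quad\text{if and only if}\quad\mu\in T_\tau\cdot\nu .\]
Write $\cC_\psi$ for the class of $\psi$. Let $E_\alpha$ be the affine space of functionals on $\fs$ which extend $\alpha$. For $\nu\in E_\alpha$, let $\rho(\nu)$ be the rank of the pairing $\fl\times\fr\to\FF_q$ given by $(X,Y)\mapsto\nu(XY)$.

\begin{theorem}\label{main}
Let $N=U_\fa$ be any supernormal subgroup of $G=U_\fn$, and let $\tau=\chi_\fa^\alpha$. For $\lambda\in\fn^*$ extending $\alpha$, write $\chi=\chi_\fn^\lambda$, $\nu=\lambda\downarrow\fs$ and $\psi=\chi_\fs^\nu$.
\begin{enumerate}
\item[(1)] The map $\chi\mapsto\cC_\psi$ is a bijection from the supercharacters of $G$ over $\tau$ to the $\sim_\tau$-classes of supercharacters of $S_\tau$ over $\tau$. The map $\chi\mapsto T_\alpha\cdot\nu$ is a bijection from the same set to the $T_\alpha$-orbits in $E_\alpha$. Hence, as $\tau$ runs over orbit representatives, the pairs $(\cO_\tau,\cC_\psi)$ parametrize all supercharacters of $G$.
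\item[(2)] The inverse map is given by either of the formulas
\[ \SInd_{S_\tau}^G(\psi)=\frac{[G:S_\tau]\,\psi(1)}{\chi(1)}\,\chi,\qquad
m_\chi\chi=|\cO_\tau|\,\SInd_{S_\tau}^G\Bigl(\sum_{\vartheta\in\cC_\psi}m_\vartheta\vartheta\Bigr).\]
\item[(3)] The degree and norm of $\chi$ are determined by
\[ \chi(1)=[G:NL]\,[G:NR]\,\tau(1)\,q^{\rho(\nu)},\qquad
\frac{\chi(1)^2}{\langle\chi,\chi\rangle}=|G\alpha G|\,[G:S_\tau]\,|T_\alpha\cdot\nu| .\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\fa^2=0$ and $\fn=\fh\oplus\fa$ for a subalgebra $\fh$. Then $\fa\subset\fc$ and $S_\tau=U_{\fh\cap\fc}\ltimes N$, where $U_{\fh\cap\fc}$ is the little group of \cite{M11a}. Restriction identifies $E_\alpha$ with $(\fh\cap\fc)^*$. The group $N\times N$ acts trivially on this space, and $T_\alpha\cap(U_\fh\times U_\fh)$ acts linearly. The supercharacters of $S_\tau$ over $\tau$ are the functions $as\mapsto\tau(a)\vartheta(s)$, where $a\in N$, $s\in U_{\fh\cap\fc}$ and $\vartheta$ is a supercharacter of $U_{\fh\cap\fc}$. So in this case (1) and the second formula in (2) are \cite[Theorem 6.1]{M11a}.
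\end{remark}

\begin{proof}
Let $F$ be the set of functionals on $\fn$ whose restrictions to $\fa$ lie in $N\alpha N$. By (\ref{over}), the supercharacters over $\tau$ correspond to the $G\times G$-orbits which meet $F$, and each such orbit meets $F$ in one $T_\tau$-orbit. Restriction $F\to\fs^*$ is $T_\tau$-equivariant. Since $S_\tau\alpha S_\tau=N\alpha N$, its image consists of the functionals indexing the supercharacters of $S_\tau$ over $\tau$. Its fibres are cosets of $\fs^\perp$. Every element of $N\alpha N$ gives the same algebra $\fs$, so Lemma \ref{key} shows that each fibre lies in one $T_\tau$-orbit. Restriction therefore induces a bijection on $T_\tau$-orbits, and $T_\tau\cdot\lambda$ is the full preimage of $T_\tau\cdot\nu$.

The same argument applies to the action of $T_\alpha$ on the extensions of $\alpha$. This proves (1). It also gives
\begin{equation}\label{sizes}
|G\lambda G|=|\cO_\tau|\,|T_\tau\cdot\lambda|=|G\alpha G|\,|T_\alpha\cdot\lambda|=|G\alpha G|\,[G:S_\tau]\,|T_\alpha\cdot\nu|,
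\end{equation}
which is the second formula in (3).

For (2), apply Lemma \ref{fourier} to $\Omega=S_\tau\nu S_\tau$. The preimage of this set lies in $G\lambda G$, so $\SInd_{S_\tau}^G(\psi)$ is a multiple of $\chi$, and comparing degrees gives the first formula. With $\Omega=T_\tau\cdot\nu$, the lemma shows that $\sum_{\vartheta\in\cC_\psi}m_\vartheta\vartheta$ superinduces to $|T_\tau\cdot\lambda|\,\chi/\chi(1)$. The second formula now follows from (\ref{sizes}) and (\ref{normalized}).

It remains to find the rank of $B_\lambda$. Write $\rk(V,W)$ for its rank on $V\times W$. The left kernel of $B_\lambda$ lies in $\fl$, so
\[ \rk(\fn,\fn)=\dim(\fn/\fl)+\rk(\fl,\fn).\]
The space $\fl\cap\fa$ is the left kernel of $B_\alpha$ on $\fa\times\fa$. Hence a functional on $\fa$ vanishes on $\fl\cap\fa$ exactly when it has the form $A\mapsto\alpha(AA')$ with $A'\in\fa$. Applying this to $A\mapsto\alpha(AY)$, we see that $\lambda((\fl\cap\fa)Y)=0$ if and only if $Y\in\fa+\fr$. In particular the right kernel of $B_\lambda$ on $\fl\times\fn$ lies in $\fa+\fr$. Since $\lambda(\fl\fa)=0$, we obtain
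\[ \rk(\fl,\fn)=\dim(\fn/(\fa+\fr))+\rk(\fl,\fa+\fr)=\dim(\fn/(\fa+\fr))+\rho(\nu).\]
Finally $|\fn/\fl|=[G:NL]\,|\fa/(\fl\cap\fa)|=[G:NL]\,\tau(1)$, and the degree formula follows from (S2).
\end{proof}

In \cite{M11a} the little group is the intersection of the left and right stabilizers of $\tau$. The following example shows that this definition must be changed when $\fa^2\neq0$, even if $N$ is abelian and has a complement.

\begin{example}\label{small}
Let $\fn$ have basis $x_1,\dots,x_k,y_1,\dots,y_k,z,w$, where the nonzero products of basis elements are
\[ x_i^2=z\qquad\text{and}\qquad x_iy_i=y_i^2=w.\]
Let $\fa=\langle y_1,\dots,y_k,w\rangle$ and $\fh=\langle x_1,\dots,x_k,z\rangle$, and set $\alpha(w)=1$ and $\alpha(y_i)=0$. The orbit $N\alpha N$ consists of all functionals with value $1$ at $w$, so $T_\tau=G\times G$. Read verbatim, \cite[Theorem 6.1]{M11a} would then match the supercharacters over $\tau$ with the $q^k+q-1$ supercharacters of $U_\fh$.

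In fact $\fl$ is spanned by $z,w$ and the $x_i-y_i$, while $\fr$ is spanned by $z,w$ and the $x_i$. So $\fs=\fa+\langle z\rangle$, and $T_\alpha$ acts trivially on $E_\alpha$. Thus exactly $q$ supercharacters lie over $\tau$, and each has $\chi(1)^2/\langle\chi,\chi\rangle=q^{2k}$. The one with $\nu(z)=0$ has degree $q^k$, and the others have degree $q^{2k}$.
\end{example}

\section{Projective Supercharacters}\label{projective}

The second step of classical Clifford theory replaces the inertia group by a central extension of its quotient by $N$ \cite[Theorem 11.28]{I76}. To state the analogue, define a \emph{central triple} $(D,Z,\zeta)$ to consist of an algebra group $D=U_\fd$, the subgroup $Z=U_\fz$ of a one-dimensional ideal $\fz$, and a nontrivial linear character $\zeta$ of $Z$. Nilpotence forces $\fd\fz=\fz\fd=0$. With $\fb=\fd/\fz$, we may therefore write
\begin{equation}\label{cocycle}
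\fd=\fb\oplus\FF_q,\qquad (u,s)(v,t)=(uv,\omega(u,v)),\qquad \zeta(1+(0,t))=\theta(t),
\end{equation}
where $\omega$ is a bilinear form with $\omega(uv,w)=\omega(u,vw)$. We regard the supercharacters of $D$ over $\zeta$ as the \emph{projective supercharacters} of $U_\fb$ with cocycle $\omega$. For $\omega=0$ they correspond to the ordinary supercharacters of $U_\fb$.

If $\alpha=0$, the supercharacters over $\tau$ are lifted from $G/N$ \cite[Proposition 3.3]{M11a}, so we assume in this section that $\alpha\neq0$. The subspace $\fc\cap\ker\alpha$ of $\fa$ is an ideal of $\fc$, and we set
\[ \widehat\fs=\fc/(\fc\cap\ker\alpha),\qquad \fz=(\fc\cap\fa)/(\fc\cap\ker\alpha),\qquad \widehat S=1+\widehat\fs .\]
If $j$ is maximal with $\alpha(\fa^j)\neq0$, then $\fa^j\subset\fc$. Thus $\alpha$ is nonzero on $\fc\cap\fa$. It follows that $\alpha$ defines a central triple $(\widehat S,U_\fz,\zeta)$ with $\widehat\fs/\fz\cong\fs/\fa$, and that $\fs=\fc+\ker\alpha$.

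The last equation identifies $\widehat\fs$, as a vector space, with $\fs/\ker\alpha$. In this way $T_\alpha$ acts on $\widehat\fs$, and the action is admissible because $C\times C\subset T_\alpha$. Also $E_\alpha$ becomes the set of functionals on $\widehat\fs$ indexing supercharacters over $\zeta$.

\begin{theorem}\label{proj}
With this notation, the following hold.
\begin{enumerate}
\item[(1)] The map $\chi_\fs^\nu\mapsto\chi_{\widehat\fs}^\nu$, for $\nu\in E_\alpha$, is a bijection from the supercharacters of $S_\tau$ over $\tau$ to those of $\widehat S$ over $\zeta$. It divides degrees by $\tau(1)$.
\item[(2)] $\tau$ extends to a supercharacter of $S_\tau$ if and only if $\fz$ has a complementary subalgebra in $\widehat\fs$.
\item[(3)] The supercharacters of $G$ over $\tau$ are in bijection with the $T_\alpha$-supercharacters of $\widehat S$ over $\zeta$.
\item[(4)] More generally, let $\Gamma$ be an admissible group for $\fn$ which preserves $\fa$. Let $\Gamma_\alpha$ be the stabilizer of $\alpha$, and put $\fs_\Gamma=\bigcap_{\gamma\in\Gamma_\alpha}\gamma(\fs)$. Then $\widehat\fs_\Gamma=\fs_\Gamma/\ker\alpha$ is an ideal of $\widehat\fs$ containing $\fz$, and $\Gamma_\alpha$ is admissible for it. Restriction of functionals gives a bijection from the $\Gamma$-supercharacters of $G$ over $\tau$ to the $\Gamma_\alpha$-supercharacters of $1+\widehat\fs_\Gamma$ over $\zeta$.
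\end{enumerate}
\end{theorem}

\begin{proof}
The stabilizer of $\alpha$ in $S_\tau\times S_\tau$ is the product of $T_\alpha\cap(N\times N)$ and $C\times C$. The first factor acts trivially on $E_\alpha$ by Lemma \ref{key}. Hence both sets in (1) are indexed by the $C\times C$-orbits in $E_\alpha$. The spaces $\fa$ and $\fc$ are orthogonal on both sides for $B_\nu$, so the rank of $B_\nu$ on $\fs$ is the sum of its ranks on $\fa$ and $\fc$. This proves (1).

The restriction of $\chi_\fs^\nu$ to $N$ is a multiple of $\tau$. By (1), it equals $\tau$ exactly when $\nu(\widehat\fs^{\,2})=0$. The kernels in $\widehat\fs$ of the elements of $E_\alpha$ are the linear complements of $\fz$. Since $\fz$ annihilates $\widehat\fs$, such a complement is a subalgebra if and only if it contains $\widehat\fs^{\,2}$. This proves (2), and (3) restates Theorem \ref{main}(1).

In (4), the space $\fs_\Gamma$ contains $\fa$ and is stable under $\Gamma_\alpha$, hence under $C\times C$. This gives the first assertions. The $\Gamma$-supercharacters over $\tau$ correspond to the $\Gamma_\alpha$-orbits of extensions of $\alpha$ to $\fn$. By Lemma \ref{key}, each such orbit is stable under translation by $\fs^\perp$. It is then stable under translation by $\gamma(\fs)^\perp$ for each $\gamma\in\Gamma_\alpha$, and so by the sum $\fs_\Gamma^\perp$ of these spaces. Thus restriction to $\fs_\Gamma$ is a bijection on orbits.
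\end{proof}

The theory produced in (4) is of the same kind as the one we started with, so the reduction can be repeated.

\section{Ordinary Induction}\label{induction}

Superinduction need not take characters to characters, and Theorem \ref{main} says nothing about irreducible constituents. We can remedy both defects by treating the left and right actions differently. Let $\alpha\in\fa^*$ be arbitrary again, and define
\[ \fm=\{A\in\fa:\alpha(A\fn)=0\},\qquad \fp=\{X\in\fn:\alpha(X\fm)=0\},\qquad M=1+\fm,\qquad P=1+\fp .\]
Note that $\fm\subset\fl\subset\fp$. Let $\xi=\theta_\alpha\downarrow M$.

\begin{lemma}\label{onesided}
The orbit $\alpha G$ consists of the functionals on $\fa$ which agree with $\alpha$ on $\fm$, and $P$ is its stabilizer for the left action of $G$. The groups $M$ and $L$ are normal in $P$, and $\xi$ is a $P$-invariant linear character of $M$.
\end{lemma}

\begin{proof}
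The set $\alpha G-\alpha$ is the space of functionals $A\mapsto\alpha(AY)$ with $Y\in\fn$, and their common kernel is $\fm$. This proves the first claim. It follows that $(1+X)^{-1}\alpha\in\alpha G$ if and only if $X\in\fp$. So $P$ is the stabilizer of $\alpha G$, and $\fp$ is a subalgebra.

Both $\fm$ and $\fl$ are right ideals of $\fn$. The inclusion $\fm\fn\subset\fm$ gives $\fp\fm\subset\fm$, and the inclusion $\fl\fa\subset\fm$ gives $\fp\fl\subset\fl$. Hence both are ideals of $\fp$. The last claim holds because $\alpha(\fp\fm+\fm\fp)=0$.
\end{proof}

As $\fl$ is a right ideal, $L\times G$ is admissible for $\fl$. The resulting theory is the right ideal supercharacter theory used in \cite[Section 5]{A16}, whose supercharacters are normalized as
\[ \psi^\mu=\frac{|\mu G|}{|L\mu G|}\sum_{\eta\in L\mu G}\theta_\eta,\qquad\text{for }\mu\in\fl^*.\]

\begin{theorem}\label{ind}
Let $N=U_\fa$ be any supernormal subgroup of $G$, and let $\tau=\chi_\fa^\alpha$.
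\begin{enumerate}
\item[(1)] Induction is a bijection from the set $\Irr(P\,|\,\xi)$ of irreducible characters of $P$ over $\xi$ to the set of irreducible constituents of the supercharacters of $G$ over $\tau$.
\item[(2)] If $\lambda\in\fn^*$ agrees with $\alpha$ on $\fm$ and $\mu=\lambda\downarrow\fl$, then $\Ind_L^G(\psi^\mu)=\chi_\fn^\lambda$. This gives a bijection from the $P$-conjugacy classes of such characters $\psi^\mu$ to the supercharacters of $G$ over $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\fa=\fn$, part (1) is due to Andr\'e and Nicol\'as \cite[Theorem 4.2]{AN08}; see also \cite[Theorem 3.1]{M11b}. Our definition of $\fp$ and the counting argument below are modelled on that case.
\end{remark}

\begin{proof}
Let $\Lambda$ be the set of $\lambda\in\fn^*$ agreeing with $\alpha$ on $\fm$, so that $|\Lambda|=[G:M]$. By Lemma \ref{onesided}, $\Lambda$ is the preimage of $\alpha G$. Thus $\Lambda G=\Lambda$, and the sets $g\Lambda$ for $gP\in G/P$ partition the preimage of $G\alpha G$. Lemma \ref{fourier} now gives
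\[ \Ind_M^G(\xi)=\frac1{|G|}\sum_{g\in G}\sum_{\lambda\in\Lambda}\theta_{g\lambda}
=\frac1{[G:P]}\sum_{\lambda\in G\Lambda}\theta_\lambda=\frac1{[G:P]}\sum_{\chi\text{ over }\tau}m_\chi\chi .\]
The inner product of this character with itself is $|G\Lambda|/[G:P]^2=[P:M]$.

On the other hand, since $\xi$ is linear and $P$-invariant, $\Ind_M^P(\xi)=\sum_{\varphi\in\Irr(P|\xi)}\varphi(1)\varphi$. Inducing to $G$, we find
\[ \sum_{\varphi,\varphi'}\varphi(1)\varphi'(1)\,\langle\Ind_P^G\varphi,\Ind_P^G\varphi'\rangle=[P:M]=\sum_\varphi\varphi(1)^2 .\]
The inner products on the left are nonnegative integers, and they are positive when $\varphi=\varphi'$. So the characters $\Ind_P^G\varphi$ are irreducible and distinct. They are the constituents of $\Ind_M^G(\xi)$, which proves (1).

Now let $\lambda\in\Lambda$, and let $\fk$ be the left kernel of $B_\lambda$. Since $\lambda\downarrow\fa\in\alpha G$, we have $\fk\subset\fl$. By (S2), $\mu G$ is the set of functionals on $\fl$ agreeing with $\lambda$ on $\fk$. Lemma \ref{fourier}, applied to $U_\fk\subset L$, therefore gives
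\[ \Ind_{U_\fk}^L(\theta_\lambda)=\frac1{|L|}\sum_{g\in L}\sum_{\eta\in\mu G}\theta_{g\eta}=\psi^\mu .\]
Hence $\Ind_L^G(\psi^\mu)=\chi_\fn^\lambda$ by (S2). By (\ref{over}), the characters obtained are exactly the supercharacters over $\tau$.

Let $\lambda'\in\Lambda$ restrict to $\mu'\in\fl^*$. Since $g\Lambda$ meets $\Lambda$ only when $g\in P$, we have $\chi_\fn^{\lambda'}=\chi_\fn^\lambda$ if and only if $\lambda'\in P\lambda G$. As $\lambda+\fl^\perp\subset\lambda G$, this is equivalent to $\mu'\in P\mu G$. Conjugation by $g\in P$ takes $\psi^\mu$ to $\psi^{g\mu}$, so the last condition says that $\psi^{\mu'}$ and $\psi^\mu$ are $P$-conjugate.
\end{proof}

\section{Parametrization by Individual Supercharacters}\label{single}

Each of the preceding theorems uses either equivalence classes or a coarser supercharacter theory. We now ask whether this can be avoided. The following example shows how much information the relation $\sim_\tau$ can carry.

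\begin{example}\label{conj}
Let $\fh$ be any nilpotent algebra and let $V$ be a copy of the $\fh$-bimodule $\fh$. Make $\fa=(\fh^+)^*$ a bimodule by $(xfy)(b)=f(ybx)$. Let $\fn=\fh\oplus V\oplus\fa$ with $(V\oplus\fa)^2=0$, and let $\alpha(f)=f(1)$. Then $\alpha(xf)=\alpha(fx)=f(x)$ for $x\in\fh$. Hence $\fs=V\oplus\fa$, and $T_\alpha$ consists of the pairs whose entries have the same image in $U_\fh$. Its orbits on $E_\alpha=V^*$ are the coadjoint orbits of $U_\fh$. So although $S_\tau$ is abelian, the number of supercharacters over $\tau$ is the number of conjugacy classes of $U_\fh$.
\end{example}

An exact analogue of the classical theory would match the supercharacters over $\tau$ with the projective supercharacters of an algebra subgroup of $G/N$. The next theorem rules this out, and it allows quotients of such subgroups as well.

\begin{theorem}\label{no}
For every $q$, there are an algebra group $G=U_\fh\ltimes U_\fa$, with $\fa$ an ideal and $\fa^2=0$, and a supercharacter $\tau$ of $U_\fa$ with the following property. If $(U_\fd,U_\fz,\zeta)$ is any central triple for which $\fd/\fz$ is a quotient of a subalgebra of $\fh$, then the number of supercharacters of $U_\fd$ over $\zeta$ differs from the number of supercharacters of $G$ over $\tau$.
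\end{theorem}

\begin{proof}
Let $\fn$ have basis $x,y,z,u_1,u_2,u_3,v_1,v_2,v_3$, where the nonzero products of basis elements are $xy=z$ and $u_ix=v_i$. Put
\[ \fa=\langle u_3,v_3\rangle,\qquad \fh_0=\langle y,z,u_1,u_2,v_1,v_2\rangle,\qquad \fh=\langle x\rangle\oplus\fh_0,\]
and set $\alpha(v_3)=1$ and $\alpha(u_3)=0$. Then $\fl=\fn$, $\fr=\fs=\fh_0\oplus\fa$ and $T_\alpha=G\times R$. This group acts on $\fs$ through the maps which send $y$ to $y+tz$, for $t\in\FF_q$, and fix the other basis vectors. On $E_\alpha\cong\fh_0^*$ it has $q^5$ fixed points and $q^4(q-1)$ orbits of size $q$. By Theorem \ref{main}, exactly $q^4(2q-1)$ supercharacters lie over $\tau$.

Suppose that a central triple as in the statement has $\kappa=q^4(2q-1)$ supercharacters over $\zeta$. Write it in the form (\ref{cocycle}) and let $e=\dim\fb\le7$. For $\eta\in\fb^*$, let $\delta(\eta)$ be the codimension of the radical of the form $\beta_\eta(u,v)=\omega(u,v)+\eta(uv)$ on $\fb$. Counting each functional with weight the reciprocal of its orbit size, we get from (S3)
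\[ \kappa=\sum_{\eta\in\fb^*}q^{-\delta(\eta)} .\]
Since $q^5<\kappa\le q^e$, we have $e\in\{6,7\}$. Also $\fb^2\neq0$, as otherwise $\delta$ is constant and $\kappa$ is a power of $q$.

Let $c$ be the dimension of the span of the commutators $uv-vu$ in $\fb$. Symmetry of $\beta_\eta$ prescribes the values of $\eta$ on this span, so it holds for at most $q^{e-c}$ functionals $\eta$. A form whose radical has codimension at most one is symmetric, so $\delta(\eta)\ge2$ for all other $\eta$. Therefore
\begin{equation}\label{bound}
\kappa\le q^{e-c}+(q^e-q^{e-c})q^{-2}.
\end{equation}
If $e=7$, then $\fb=\fh$ and $c=3$. In this case (\ref{bound}) gives $\kappa\le q^5+q^4-q^2<2q^5-q^4$, a contradiction.

If $e=6$, we claim that $c\ge2$. This is clear when $\fb$ is a quotient of $\fh$ by a line. Otherwise $\fb$ is a hyperplane in $\fh$, and $\fb\neq\fh_0$ because $\fh_0^2=0$. Then $\fb$ contains an element of $x+\fh_0$, and it meets $\langle y,u_1,u_2\rangle$ in dimension at least two. Taking the commutator with that element is injective on $\langle y,u_1,u_2\rangle$, which proves the claim. Now (\ref{bound}) gives $\kappa<2q^4$, again a contradiction.
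\end{proof}

Individual supercharacters do suffice if we allow a group which is larger than $G/N$. Its order can be bounded independently of $N$.

\begin{theorem}\label{yes}
Let $N=U_\fa$ be any supernormal subgroup of $G$, and let $\tau$ be a supercharacter of $N$. There exist a central triple $(D,Z,\zeta)$ with $|D/Z|\le|G/N|^9$ and a bijection $\chi\mapsto\chi'$ from the supercharacters of $G$ over $\tau$ to the supercharacters of $D$ over $\zeta$, such that the ratios $\chi(1)/\chi'(1)$ and $\langle\chi,\chi\rangle/\langle\chi',\chi'\rangle$ do not depend on $\chi$.
\end{theorem}

The construction elaborates on Example \ref{conj}. By Theorem \ref{main}, we must reproduce the action of $T_\alpha$ on $E_\alpha$ and the pairing $\fl\times\fr\to\fc$. Both are encoded in the set $\fe$ of matrices
\[ e=\begin{pmatrix}x&l&X\\0&0&r\\0&0&y\end{pmatrix},\qquad (x,y)\in\ft,\quad l\in\fl,\quad r\in\fr,\quad X\in\fc .\]
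By Lemma \ref{structure}, $\fe$ is a subalgebra of the nilpotent algebra of $3\times3$ matrices over $\fn$. Let $\fe_0$ be the ideal of its elements with all entries in $\fa$. For $X\in\fc$, write $[X]$ for the matrix with corner entry $X$ and all other entries zero. These matrices form an ideal $[\fc]$, and we put $\ff=\fe/(\fe_0+[\fc])$.

Define $\pi_1,\pi_2:\fe\to\ff$ by letting $\pi_1(e)$ be the class of $e$ with $r$ replaced by $0$, and $\pi_2(e)$ the class of $e$ with $l$ replaced by $0$. The $(1,2)$ and $(2,3)$ entries of a product $ee'$ are $xl'$ and $ry'$, so both maps are algebra homomorphisms. Hence $\fw=(\ff^+)^*$ is an $\fe$-bimodule under
\[ (ew)(b)=w(b\,\pi_2(e)),\qquad (we)(b)=w(\pi_1(e)\,b),\]
and $\fe_0+[\fc]$ annihilates it. Let $\fn'=\fe\oplus\fw$ be the nilpotent algebra with these products and $\fw^2=0$. Extend $\pi_1$ and $\pi_2$ by zero on $\fw$, and let $\fa'$ be the ideal $\fe_0\oplus\fw$.

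An element $b\in\ff^+$ has an upper left entry $b_{11}\in\fn^+$, defined modulo $\fa$; we take it from a representative of $b$ in $\fe^+$. Define $\alpha_b\in(\fa')^*$ by
\[ \alpha_b(e+w)=\alpha(b_{11}e_{13})+w(b),\qquad\text{for }e\in\fe_0,\ w\in\fw .\]
This is well defined because $e_{13}\in\fa\cap\fc$. The map $b\mapsto\alpha_b$ is linear and injective.

\begin{lemma}\label{ab}
If $b\in\ff^+$, $Y\in\fn'$ and $A\in\fa'$, then $\alpha_b(YA)=\alpha_{b\pi_2(Y)}(A)$ and $\alpha_b(AY)=\alpha_{\pi_1(Y)b}(A)$.
\end{lemma}

\begin{proof}
If $Y\in\fw$, all terms vanish. If $A\in\fw$, the identities are the definition of the bimodule. So let $A=e\in\fe_0$ and $Y=e'\in\fe$, with primed entries. Then
\[ \alpha_b(e'e)=\alpha\bigl(b_{11}(x'X+l'r+X'y)\bigr)=\alpha(b_{11}x'X),\]
because $r,y\in\fa$, while $b_{11}l'$ and $b_{11}X'$ lie in $\fl$ by Lemma \ref{structure}(2). Similarly
\[ \alpha_b(ee')=\alpha\bigl(b_{11}(xX'+lr'+Xy')\bigr)=\alpha(b_{11}Xy')=\alpha(x'b_{11}X),\]
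because $x,l,X\in\fa$, while $X',r'\in\fr$ and $(x',y')\in\ft$. These are the required identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yes}]
Let $G'=U_{\fn'}$ and $\alpha'=\alpha_1$. We mark with primes the objects which Section \ref{clifford} attaches to $\fn'$, $\fa'$ and $\alpha'$. Lemma \ref{ab} gives
\[ \fl'=\ker\pi_2,\qquad \fr'=\ker\pi_1,\qquad \fs'=\fa'+[\fc],\qquad \ft'=\{(Y_1,Y_2):\pi_2(Y_1)=\pi_1(Y_2)\}.\]
We have $\fa'\cap[\fc]=[\fa\cap\fc]$, and $\alpha'([X])=\alpha(X)$ on this space. So there is a bijection $\nu\mapsto\nu'$ from $E_\alpha$ to $E_{\alpha'}$ determined by $\nu'([X])=\nu(X)$ for $X\in\fc$.

We first compare orbits. Let $(Y_1,Y_2)\in\ft'$, and let $(x_i,y_i)\in\ft$ be the diagonal entries of the $\fe$-component of $Y_i$. Then $y_1\equiv y_2$ modulo $\fa$. For $X\in\fc$ we have $(1+x_1)^{-1}X\in\fc$, and therefore
\[ \nu'\bigl((1+Y_1)^{-1}[X](1+Y_2)\bigr)=\nu\bigl((1+x_1)^{-1}X(1+y_2)\bigr)=\nu\bigl((1+x_1)^{-1}X(1+y_1)\bigr).\]
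Thus $(1+Y_1,1+Y_2)$ acts on $E_{\alpha'}$ as $(1+x_1,1+y_1)$ acts on $E_\alpha$. Every $(x_1,y_1)\in\ft$ occurs, since we may take $Y_1=Y_2$ to be diagonal. So $\nu\mapsto\nu'$ matches $T_\alpha$-orbits with $T_{\alpha'}$-orbits.

Next we compare ranks. Modulo $\fa'$, the space $\fl'$ consists of the matrices whose only nonzero entries are $l$ and $X$, and $\fr'$ of those whose only nonzero entries are $r$ and $X$. The product of two such matrices is $[lr]$, and $\alpha'(\fl'\fa')=\alpha'(\fa'\fr')=0$. Hence $\rho'(\nu')=\rho(\nu)$. Parts (1) and (3) of Theorem \ref{main} now give a bijection from the supercharacters of $G$ over $\tau$ to those of $G'$ over $\tau'$, under which degrees and norms are proportional.

It remains to replace $\tau'$ by a central character. By Lemma \ref{ab}, the orbit $G'\alpha'G'$ consists of the $\alpha_b$ with $b\in(1+\pi_1(\fe))(1+\pi_2(\fe))$. This product is all of $1+\ff$. Indeed, if $e\in\fe$ and $e_r$ is obtained from $e$ by keeping only the entry $r$, then $(1+\pi_1(e))(1+\pi_2(e_r))$ is the class of $1+e$. Therefore
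\[ G'\alpha'G'=\alpha'+\{\alpha_b:b\in\ff\}.\]
Let $\fj_0\subset\fj_1$ be the common kernels in $\fa'$ of the $\alpha_b$ for $b\in\ff^+$ and for $b\in\ff$, respectively. They are ideals of $\fn'$ by Lemma \ref{ab}, and $\dim(\fj_1/\fj_0)=1$. Put $\fd=\fn'/\fj_0$ and $\fz=\fj_1/\fj_0$, and let $\zeta$ be the nontrivial character of $Z=U_\fz$ defined by $\alpha'$.

A functional on $\fn'$ restricts into $G'\alpha'G'$ exactly when it agrees with $\alpha'$ on $\fj_1$. By (\ref{over}), the supercharacters of $G'$ over $\tau'$ are thus the lifts of the supercharacters of $D=U_\fd$ over $\zeta$, and lifting preserves degrees and norms. Finally, if $d=\dim(\fn/\fa)$, then
\[ \dim(\fd/\fz)=\dim(\fe/\fe_0)+\dim\ff\le5d+4d=9d. \qedhere\]
\end{proof}

\begin{remark}
We do not know the best exponent in Theorem \ref{yes}, but it is at least $2$. Take the data of Example \ref{small}, where $|G/N|=q^{k+1}$, and let $(D,Z,\zeta)$ be any central triple admitting a bijection with proportional degrees and norms. The $q$ supercharacters over $\zeta$ come from two-sided orbits of a common size $n$, and their degrees take two values $s$ and $q^ks$. Every supercharacter $\chi$ of $D$, indexed by $\lambda$, satisfies $\chi(1)\le|D\lambda D|\le\chi(1)^2$. Hence $q^ks\le n\le s^2$, which forces $n\ge q^{2k}$. It follows that $|D/Z|=qn\ge|G/N|^2/q$.
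\end{remark}

\end{document}
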